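\documentclass{article}
\title{Freeness and Triviality for Yetter-Drinfel'd Hopf Algebras\\
over Finite-Dimensional Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0.5em}{\bfseries\normalsize}}
\makeatother

\newcounter{num}
\newenvironment{pflist}{\begin{list}{(\arabic{num})}{\usecounter{num}
\leftmargin0cm \itemindent5pt}}{\end{list}}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}

\def\1{{(1)}}
\def\2{{(2)}}
\def\3{{(3)}}
\def\o{\otimes}
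\def\ra{\rightarrow}
\def\da{\Delta_{A}}
\def\dh{\Delta_{H}}
\def\dd{\Delta_{D}}
\def\ea{\varepsilon_{A}}
\def\eh{\varepsilon_{H}}
\def\sa{S_{A}}
\def\sh{S_{H}}
\def\A{1_A}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove, over any field, that a finite-dimensional commutative semisimple Yetter-Drinfel'd Hopf algebra over an arbitrary finite-dimensional Hopf algebra~$H$ is trivial if its dimension is relatively prime to~$\dim(H)$. The proof rests on a Nichols-Zoeller theorem without compatibility assumptions: A finite-dimensional Yetter-Drinfel'd Hopf algebra over~$H$ is free over every subalgebra that is also a subcoalgebra, and every such subalgebra is a Yetter-Drinfel'd Hopf algebra over a Hopf algebra whose dimension divides~$\dim(H)$. We also show that freeness can fail if $H$ is infinite-dimensional.
\end{abstract}

\section*{Introduction}

The product and the coproduct of a Yetter-Drinfel'd Hopf algebra~$A$ over a Hopf algebra~$H$ are linked by the quasisymmetry~$\sigma$ of~$A \o A$. One calls $A$ trivial if $\sigma$ is the flip of the tensor factors; by a result of P.~Schauenburg, this happens exactly if $A$ is an ordinary Hopf algebra (cf.~\cite{Schau}, Cor.~2). Since Yetter-Drinfel'd Hopf algebras appear whenever a Hopf algebra has a projection (cf.~\cite{Rad}), criteria for triviality are a basic tool in the structure theory of Hopf algebras.

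Y.~Sommerh\"auser proved that, in characteristic zero, a commutative semisimple Yetter-Drinfel'd Hopf algebra over the group ring of a finite abelian group is trivial if its dimension is relatively prime to the order of the group (cf.~\cite{SoTriv}, Thm.~3.9; for groups of prime order, see \cite{SoYp}, Cor.~6.7). His proof uses Fourier analysis on the group throughout. The first main result of this article, proved in Paragraph~\ref{TrivThm}, shows that the theorem depends neither on the presence of a group, nor on the semisimplicity of~$H$, nor on the base field:
\begin{thm}
Let $H$ be a finite-dimensional Hopf algebra over a field~$K$, and let $A$ be a finite-dimensional commutative semisimple Yetter-Drinfel'd Hopf algebra over~$H$. If $\dim(A)$ and~$\dim(H)$ have no common prime divisor, except possibly the characteristic of~$K$, then $A$ is trivial.
\end{thm}
We derive this from a description of the coalgebra~$A \hat{\o} A$ in the dual situation. If $A$ is cocommutative and $K$ is algebraically closed, then every simple subcoalgebra of~$A \hat{\o} A$ has the form $xB \o By$, where $x$ and~$y$ are group-like and $B$ is a subalgebra of~$A$ that is also a subcoalgebra. We call such subspaces~$B$ braided Hopf subalgebras. The cores introduced in \cite{SoTriv}, Par.~3.8, and studied further in~\cite{KS}, arise in this way from the pairs with~$x=y$.

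These subalgebras need not be submodules or subcomodules, and this is the main difficulty. The freeness theorem of W.~D.~Nichols and M.~B.~Zoeller (cf.~\cite{NZ}) was extended to Yetter-Drinfel'd Hopf subalgebras by B.~Scharfschwerdt (cf.~\cite{Scharf}, Thm.~2.2) and to categorical braided Hopf subalgebras by M.~Takeuchi (cf.~\cite{Tak}, Thm.~7.3). For subalgebras that are not categorical, freeness was obtained for certain Nichols algebras (cf.~\cite{Grana}, Thm.~3.8), and in characteristic zero when $A$ and~$H$ are semisimple and $B$ is known to be a Yetter-Drinfel'd Hopf algebra over a second semisimple Hopf algebra (cf.~\cite{SoTriv}, Thm.~1.5). Our second main result, proved in Paragraph~\ref{Free}, needs none of these assumptions:
\begin{thm}
Let $A$ be a finite-dimensional Yetter-Drinfel'd Hopf algebra over a finite-dimensional Hopf algebra~$H$, and let $B$ be a braided Hopf subalgebra. Then $A$ is free as a left and as a right $B$-module, and $B$ is a Yetter-Drinfel'd Hopf algebra over a Hopf algebra whose dimension divides~$\dim(H)$.
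\end{thm}

Two examples delimit these results. If $H$ is infinite-dimensional, a Yetter-Drinfel'd Hopf algebra of dimension~$5$ can contain a braided Hopf subalgebra of dimension~$2$. If $A$ is not commutative, the first theorem fails already for $\dim(A)=9$ and~$\dim(H)=4$. We do not decide whether, for noncommutative~$A$, relatively prime dimensions still force~$\sigma^2=\id$, nor whether the semisimplicity of~$A$ is necessary in the first theorem.

Section~\ref{Sec:Prelim} collects the facts that we use, the deepest of which is S.~Skryabin's freeness theorem for coideal subalgebras. In Section~\ref{Sec:Sub}, we attach a Hopf algebra to any two subspaces that are interchanged by the quasisymmetry, show that its dimension divides~$\dim(H)$, and deduce the second theorem. Section~\ref{Sec:Cocomm} treats cocommutative Yetter-Drinfel'd Hopf algebras and ends with the proof of the first theorem.

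The base field~$K$ is arbitrary in the first two sections and algebraically closed in the third, except in Paragraph~\ref{TrivThm}. The antipode of~$H$ is always assumed to be bijective, as it is if $H$ is finite-dimensional. Subalgebras contain the unit element, and Yetter-Drinfel'd modules are left Yetter-Drinfel'd modules unless a side is specified. A statement is cited by the number of the paragraph that contains it.

\section{Preliminaries} \label{Sec:Prelim}

\subsection{} \label{Formulas}
We use the notation of \cite{SoTriv}, Sec.~1. Coproducts are written with lower indices, as in $\dh(h) = h_\1 \o h_\2$, and left coactions with upper indices, as in $\delta(v) = v^\1 \o v^\2$. For a left $H$-comodule~$V$ and a left $H$-module~$M$, we have the map
$$\sigma_{V,M}: V \o M \ra M \o V,~v \o w \mapsto v^\1.w \o v^\2$$
with inverse $w \o v \mapsto v^\2 \o \sh^{-1}(v^\1).w$. It is natural with respect to colinear maps in~$V$ and $H$-linear maps in~$M$, and $\sigma_{V^{\o k},M^{\o l}}$ is a composition of $kl$ maps of the form $\id \o \sigma_{V,M} \o \id$. For Yetter-Drinfel'd modules, it is the quasisymmetry, and it is then $H$-linear and colinear.

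Now let $A$ be a Yetter-Drinfel'd Hopf algebra over~$H$, with product~$\mu_A$, coproduct~$\da$, counit~$\ea$, and antipode~$\sa$, and put $\sigma := \sigma_{A,A}$. We consider $A \o A$ as a bimodule via $a \cdot (a' \o b') \cdot b := aa' \o b'b$. The compatibility of product and coproduct then reads
\begin{equation} \label{Eq:Prod}
\da(ab) = a_\1 \cdot \sigma(a_\2 \o b_\1) \cdot b_\2
\end{equation}
Solving for~$\sigma$ gives Schauenburg's formula (cf.~\cite{Schau})
\begin{equation} \label{Eq:Schau}
\sigma(a \o b) = \sa(a_\1) \cdot \da(a_\2 b_\1) \cdot \sa(b_\2)
\end{equation}
If we insert the relation $\da \circ \sa = \sigma \circ (\sa \o \sa) \circ \da$ into Equation~(\ref{Eq:Prod}) and use that $\mu_A$ is $H$-linear, we get
\begin{equation} \label{Eq:Anti}
\da(\sa(a) b) = \sigma(\sa(a_\1) \o \sa(a_\2) b_\1) \cdot b_\2
\end{equation}
A group-like element~$x \in A$ is invertible, with inverse~$\sa(x)$. However, products and inverses of group-like elements need not be group-like.

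\subsection{} \label{BraidSub}
The following notion involves neither the action nor the coaction of~$H$:
\begin{defn}
A finite-dimensional subspace $B \subset A$ is called a braided Hopf subalgebra if it is both a subalgebra and a subcoalgebra.
\end{defn}
The name is justified by the second part of the next lemma:
\begin{lemma}
Let $B \subset A$ be a finite-dimensional subalgebra.
\begin{enumerate}
\item
If $U$ is a finite-dimensional coalgebra and $f \in \Hom_K(U,B)$ is convolution invertible in~$\Hom_K(U,A)$, then its inverse takes values in~$B$.
\item
If $B$ is also a subcoalgebra, then $\sa(B) \subset B$ and $\sigma(B \o B) \subset B \o B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by~$f$ is injective on the finite-dimensional algebra $\Hom_K(U,B)$, and hence bijective. This proves the first assertion. For the inclusion of~$B$, it yields $\sa(B) \subset B$, and the remaining claim follows from Equation~(\ref{Eq:Schau}).
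\end{proof}

\subsection{} \label{Duals}
Suppose that $H$ is finite-dimensional. A right Yetter-Drinfel'd Hopf algebra over~$H$ can then be viewed as a left Yetter-Drinfel'd Hopf algebra over~$H^*$ with the same quasisymmetry. Consequently, $A^{\op \, \cop}$ is a left Yetter-Drinfel'd Hopf algebra over a Hopf algebra of dimension~$\dim(H)$. If $A$ is finite-dimensional, the same is true for~$A^*$, whose quasisymmetry is the transpose of~$\sigma$ (cf.~\cite{SoTriv}, Par.~1.2--1.4).

By Maschke's theorem for Yetter-Drinfel'd Hopf algebras, a finite-dimensional~$A$ is semisimple if and only if it contains an integral~$\Lambda$ with $\ea(\Lambda)=1$ (cf.~\cite{SoRib}, Prop.~2.14). Semisimplicity is therefore preserved under extensions of the base field.

The Radford biproduct is the ordinary Hopf algebra~$A \o H$ with the structure maps
\begin{align*}
(a \o h)(a' \o h') &= a (h_\1.a') \o h_\2 h' \\
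\Delta(a \o h) &= (a_\1 \o a_\2{}^\1 h_\1) \o (a_\2{}^\2 \o h_\2)
\end{align*}
(cf.~\cite{Rad}).

\subsection{} \label{Skry}
A right coideal subalgebra of~$H$ is a subalgebra~$I$ with $\dh(I) \subset I \o H$. A relative Hopf module for~$I$ is a right $I$-module~$N$ that is also a right $H$-comodule, in such a way that the action $N \o I \ra N$ is colinear. The following result is due to Skryabin (cf.~\cite{Skry}, Thm.~6.1):
\begin{thm}
If $I$ is a right coideal subalgebra of a finite-dimensional Hopf algebra~$H$, then every relative Hopf module is free over~$I$, and $H$ is free as a left and as a right $I$-module. In particular, $\dim(I)$ divides~$\dim(H)$.
\end{thm}
We also need a result of H.~F.~Kreimer and M.~Takeuchi (cf.~\cite{KT}; \cite{M}, Thm.~8.3.1), which we state for left comodule algebras:
\begin{prop}
Let $H'$ be a finite-dimensional Hopf algebra, let $I$ be a left $H'$-comodule algebra with coaction~$\rho$, and let $J := \{h \in I \mid \rho(h) = 1 \o h\}$. If the map
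$$I \o_J I \ra H' \o I,~h \o k \mapsto \rho(h)(1 \o k)$$
is surjective, then it is bijective.
\end{prop}

\section{Braided Hopf Subalgebras} \label{Sec:Sub}

\subsection{} \label{Closed}
In this section, $H$ is finite-dimensional, except in Paragraph~\ref{Counter}. We begin with a left $H$-comodule~$V$ and a left $H$-module~$M$.
\begin{defn}
A closed pair consists of finite-dimensional subspaces $U \subset V$ and $W \subset M$ that satisfy $\sigma_{V,M}(U \o W) \subset W \o U$.
\end{defn}
Neither is $U$ assumed to be a subcomodule nor $W$ to be a submodule. We attach a bialgebra to such a pair by a variant of the construction of L.~D.~Faddeev, N.~Yu.~Reshetikhin, and L.~A.~Takhtajan (cf.~\cite{FRT}), in the spirit of the Hopf images of~\cite{BB}.

Choose a basis $v_1,\ldots,v_m$ of~$U$. Let $F$ be the free algebra on generators~$t_{ij}$, for $i,j \le m$, considered as a bialgebra via $\Delta(t_{ij}) = \sum_k t_{ik} \o t_{kj}$ and $\varepsilon(t_{ij}) = \delta_{ij}$. Then $U$ is a left $F$-comodule via $v_i \mapsto \sum_j t_{ij} \o v_j$. We make $W$ into an $F$-module by requiring that the equation
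\begin{equation} \label{Eq:Action}
\sigma_{V,M^{\o l}}(v_i \o w) = \sum_{j=1}^m t_{ij}.w \o v_j \qquad (w \in W^{\o l})
\end{equation}
holds for~$l=1$. By iteration, it then holds for all~$l \ge 0$, where $F$ acts diagonally on~$W^{\o l}$.

Let $T := \bigoplus_{l \ge 0} W^{\o l}$, and let $H'$ be the image of~$F$ in~$\End_K(T)$. The annihilator of~$T$ is a biideal: It is contained in the kernel of the counit because $W^{\o 0} = K$, and its image under the coproduct annihilates~$T \o T$, on which $H' \o H'$ acts faithfully. Therefore $H'$ is a bialgebra, $U$ is an $H'$-comodule, and $W$ is an $H'$-module. The resulting map $U \o W \ra W \o U$ is the restriction of~$\sigma_{V,M}$. We keep the notation~$t_{ij}$ for the generators of~$H'$.

\subsection{} \label{Lagr}
The construction exhibits $H'$ neither as a Hopf subalgebra nor as a quotient of~$H$. Nevertheless, it satisfies a version of Lagrange's theorem:
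\begin{thm}
$H'$ is a Hopf algebra, and $\dim(H')$ divides~$\dim(H)$.
\end{thm}
\begin{proof}
\begin{pflist}
\item
Extend the basis of~$U$ to a basis $v_1,\ldots,v_n$ of a finite-dimensional subcomodule of~$V$, and write $\delta(v_\alpha) = \sum_{\beta=1}^n h_{\alpha\beta} \o v_\beta$. Then
$\dh(h_{\alpha\gamma}) = \sum_{\beta=1}^n h_{\alpha\beta} \o h_{\beta\gamma}$.
Hence the subalgebra~$I$ generated by the elements~$h_{i\alpha}$ with $i \le m$ and $\alpha \le n$ is a right coideal subalgebra of~$H$.

The left-hand side of Equation~(\ref{Eq:Action}) is $\sum_\alpha h_{i\alpha}.w \o v_\alpha$. By comparing coefficients, we see that $I$ preserves~$T$ and acts on it through a surjective algebra homomorphism $\pi: I \ra H'$ that satisfies
$$\pi(h_{i\alpha}) = t_{i\alpha} \quad \text{if } \alpha \le m \qquad \qquad
\pi(h_{i\alpha}) = 0 \quad \text{if } \alpha > m$$
In particular, $H'$ is finite-dimensional.

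\item
Consider the algebra homomorphism $\rho := (\pi \o \id_H) \circ \dh$ from~$I$ to~$H' \o H$. On the generators, it is given by
$$\rho(h_{i\gamma}) = \sum_{j=1}^m t_{ij} \o h_{j\gamma}$$
The decisive point is that only indices $j \le m$ occur here, so that
$$\rho(I) \subset H' \o I$$
The same formula shows that $\rho$ is a coaction and that $(\id \o \pi) \circ \rho = \Delta_{H'} \circ \pi$, since these are equations between algebra homomorphisms that hold on the generators.

\item
We claim that the map
$$\gamma: I \o I \ra H' \o I,~h \o k \mapsto \rho(h)(1 \o k) = \pi(h_\1) \o h_\2 k$$
is surjective. Let $I$ act by right multiplication on the second tensor factor of both spaces, and let $H$ coact codiagonally on~$I \o I$ and on the second factor of~$H' \o I$. Then $\gamma$ is a morphism of relative Hopf modules, so that its cokernel~$N$ is a free $I$-module by Theorem~\ref{Skry}. On the other hand, we have $(\id \o \eh)(\gamma(h \o 1)) = \pi(h)$, and $\pi$ is surjective. This means that $N \o_I K = 0$, where $I$ acts on~$K$ via the counit. Since $N$ is free, we get~$N=0$.

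\item
By composing $\gamma$ with~$\id \o \pi$, we find that the endomorphism $a \o b \mapsto a_\1 \o a_\2 b$ of~$H' \o H'$ is surjective, and therefore bijective. A bialgebra with this property is a Hopf algebra.

\item
By Proposition~\ref{Skry}, $\gamma$ now induces an isomorphism $I \o_J I \cong H' \o I$, where $J$ is the subalgebra of coinvariants. For $h \in J$, we have
$\pi(h_\1) \o h_\2 \o h_\3 = 1 \o h_\1 \o h_\2$,
so that $J$ is also a right coideal subalgebra of~$H$. As $I$ is a relative Hopf module for~$J$, it is a free right $J$-module, say of rank~$r$. Then
$$r \dim(I) = \dim(I \o_J I) = \dim(H') \dim(I)$$
So $\dim(H') = r$ divides~$\dim(I)$, which divides~$\dim(H)$ by Theorem~\ref{Skry}.
\qedhere
\end{pflist}
\end{proof}

\subsection{} \label{Restr}
Structure maps are compatible with the passage from~$H$ to~$H'$:
\begin{lemma}
Let $k$ and~$l$ be nonnegative integers.
\begin{enumerate}
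\item
If $f: M^{\o k} \ra M^{\o l}$ is $H$-linear and maps $W^{\o k}$ to~$W^{\o l}$, then its restriction is $H'$-linear.
\item
If $f: V^{\o k} \ra V^{\o l}$ is $H$-colinear and maps $U^{\o k}$ to~$U^{\o l}$, then its restriction is $H'$-colinear.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, the restriction is $I$-linear, and $I$ acts through the surjection~$\pi$.

For the second assertion, denote the $H'$-coactions by~$\delta'$. Because $\sigma_{V^{\o k},M^{\o j}}$ is composed of copies of~$\sigma_{V,M}$, its restriction to~$U^{\o k} \o W^{\o j}$ is the corresponding map formed over~$H'$. The naturality equation
$$\sigma_{V^{\o l},M^{\o j}} \circ (f \o \id) = (\id \o f) \circ \sigma_{V^{\o k},M^{\o j}}$$
therefore shows for $u \in U^{\o k}$ that the tensor $\delta'(f(u)) - (\id \o f)(\delta'(u))$ becomes zero if its first factor is applied to any element of~$W^{\o j}$. As $H'$ acts faithfully on~$T$, this tensor vanishes.
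\end{proof}

\subsection{} \label{Free}
We can now prove the second result stated in the introduction:
\begin{thm}
Let $A$ be a Yetter-Drinfel'd Hopf algebra over the finite-dimensional Hopf algebra~$H$, and let $B \subset A$ be a braided Hopf subalgebra.
\begin{enumerate}
\item
$B$ is a Yetter-Drinfel'd Hopf algebra over a Hopf algebra~$H'$ whose dimension divides~$\dim(H)$, in such a way that its quasisymmetry is the restriction of~$\sigma$.
\item
If $A$ is finite-dimensional, then $A$ is free as a left and as a right $B$-module. In particular, $\dim(B)$ divides~$\dim(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
\begin{pflist}
\item
By Lemma~\ref{BraidSub}, the subspaces $U = W = B$ of $V = M = A$ form a closed pair. Let $H'$ be the associated Hopf algebra; its dimension divides~$\dim(H)$ by Theorem~\ref{Lagr}. By Lemma~\ref{Restr}, the product, the unit, the coproduct, the counit, and the antipode of~$B$ are $H'$-linear and colinear.

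The same lemma shows that the restriction of~$\sigma_{A,A^{\o j}}$ to~$B \o B^{\o j}$ is $H'$-linear. In terms of the $H'$-coaction, this means that
$$(h_\1.b)^\1 h_\2.w \o (h_\1.b)^\2 = h_\1 b^\1.w \o h_\2.b^\2$$
for $h \in H'$, $b \in B$, and $w \in B^{\o j}$. Since $H'$ acts faithfully on~$T$, we may omit~$w$ from this equation, and what remains is the Yetter-Drinfel'd condition. The quasisymmetry over~$H'$ is the restriction of~$\sigma$ by construction, so that Equation~(\ref{Eq:Prod}) continues to hold. This proves the first assertion.

\item
Now suppose that $A$ is finite-dimensional, and let $I$, $\pi$, and~$\rho$ be as in the proof of Theorem~\ref{Lagr}. We claim that $B \o I$ is a right coideal subalgebra of the Radford biproduct~$A \o H$. We have $\delta(B) \subset I \o A$ by the definition of~$I$, and also $\dh(I) \subset I \o H$. The formula for the coproduct in Paragraph~\ref{Duals} therefore gives
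$$\Delta(B \o I) \subset (B \o I) \o (A \o H)$$
For $h \in I$ and $b \in B$, the inclusion $\rho(I) \subset H' \o I$ yields
$$h_\1.b \o h_\2 = \pi(h_\1).b \o h_\2 \in B \o I$$
so that $B \o I$ is also a subalgebra.

\item
By Theorem~\ref{Skry}, the biproduct is free as a left module over~$B \o I$, which in turn is free as a left module over~$B \cong B \o 1$. With $d := \dim(H)$, we thus get an isomorphism $A^d \cong B^s$ of left $B$-modules for some~$s$. If $B$ acts on~$K$ via the counit and $r := \dim \Hom_B(A,K)$, then $s = dr$. So we have $A^d \cong (B^r)^d$, and the Krull-Schmidt theorem implies that~$A \cong B^r$.

Freeness as a right module follows by applying this to $B^{\op \, \cop} \subset A^{\op \, \cop}$, which is possible by Paragraph~\ref{Duals}.
\qedhere
\end{pflist}
\end{proof}

For example, suppose that the Nichols algebra of a Yetter-Drinfel'd module~$V$ over~$H$ is finite-dimensional, and let $W \subset V$ be any subspace with $\sigma(W \o W) \subset W \o W$. By Equation~(\ref{Eq:Prod}), the subalgebra generated by~$W$ is a subcoalgebra, and so the Nichols algebra is free over it.

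\subsection{} \label{Counter}
Takeuchi's freeness theorem for categorical braided Hopf subalgebras requires no finiteness assumption on~$H$. For the preceding theorem, this assumption is essential:
\begin{prop}
Over the complex numbers, there is a Yetter-Drinfel'd Hopf algebra of dimension~$5$, over a Hopf algebra with bijective antipode, that contains a braided Hopf subalgebra of dimension~$2$.
\end{prop}
\begin{proof}
We use one of the Hecke symmetries of D.~I.~Gurevich (cf.~\cite{Gur}). Let $V := \mathbb{C}^3$ with its standard basis $e_1,e_2,e_3$ and its standard symmetric bilinear form~$\langle \cdot,\cdot \rangle$. Put $u := \sum_i e_i \o e_i$ and $E(v \o w) := \langle v,w \rangle u$. We have $E^2 = 3E$, and the operators $E_1 := E \o \id$ and $E_2 := \id \o E$ satisfy $E_1E_2E_1 = E_1$ and $E_2E_1E_2 = E_2$. If $t + t^{-1} = 3$, it follows that
$$c := tE - \id$$
satisfies the braid equation and has the inverse~$t^{-1}E - \id$. When $V^*$ is identified with~$V$, the map $V^* \o V \ra V \o V^*$ obtained from~$c$ by evaluation and coevaluation is~$t \, \id - E$, which is invertible because $t \neq 0$ and $t \neq 3$. So $c$ is rigid, and it is therefore the quasisymmetry of a Yetter-Drinfel'd module over a Hopf algebra with bijective antipode (cf.~\cite{Tak}).

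Let $A$ be the Nichols algebra of~$V$, realized as the sum of the images of the quantum symmetrizers. The product of $v,w \in V$ is $(\id + c)(v \o w) = t \langle v,w \rangle u$, so that the component of degree~$2$ is~$\mathbb{C}u$. The component of degree~$3$ is contained in $(u \o V) \cap (V \o u) = 0$. Hence $\dim(A) = 1+3+1 = 5$. If $v \neq 0$ is isotropic, then $v$ is primitive and $v^2=0$, so that $\mathbb{C}\A \oplus \mathbb{C}v$ is a braided Hopf subalgebra.
\end{proof}

\section{The Cocommutative Case} \label{Sec:Cocomm}

\subsection{} \label{Square}
Until Paragraph~\ref{TrivThm}, we assume that $K$ is algebraically closed and that $A$ is a Yetter-Drinfel'd Hopf algebra over~$H$ that is cocommutative in the ordinary sense. Neither $A$ nor~$H$ is assumed to be finite-dimensional unless we say so.

We study the coalgebra $D := A \hat{\o} A$, whose coproduct is
$$\dd(a \o b) = a_\1 \o \sigma(a_\2 \o b_\1) \o b_\2$$
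There are three coalgebra homomorphisms from~$D$ to~$A$, namely $p_1 := \id \o \ea$, $p_2 := \ea \o \id$, and~$\mu_A$. They satisfy
\begin{gather}
(p_1 \o p_2) \circ \dd = \id \qquad \qquad (p_2 \o p_1) \circ \dd = \sigma \label{Eq:Proj} \\
((p_1 \o \mu_A) \circ \dd)(a \o b) = a_\1 \o a_\2 b \label{Eq:Gal}
\end{gather}
The map in Equation~(\ref{Eq:Gal}) is bijective, with inverse $a \o b \mapsto a_\1 \o \sa(a_\2) b$. Cocommutativity enters through the following elementary fact:
\begin{lemma}
Let $M$ be a vector space of finite dimension~$m \ge 1$. If $P$ and~$Q$ are commutative subalgebras of~$\End_K(M)$ such that the products~$pq$, for $p \in P$ and $q \in Q$, span~$\End_K(M)$, then $\dim(P) = \dim(Q) = m$.
\end{lemma}
\begin{proof}
If $v$ is a common eigenvector of~$Q$, then $Pv = PQv = M$. A faithful cyclic module over a commutative algebra is free of rank~$1$, and so $\dim(P)=m$. The claim about~$Q$ follows by passing to transposes.
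\end{proof}

\subsection{} \label{Simple}
The simple subcoalgebras of~$D$ are tensor products of cosets:
\begin{thm}
Let $C \subset D$ be a simple subcoalgebra of dimension~$m^2$, and consider the subcoalgebras $U := p_1(C)$, $W := p_2(C)$, and $Z := \mu_A(C)$ of~$A$.
\begin{enumerate}
\item
$U$, $W$, and~$Z$ have dimension~$m$, we have $C = U \o W$, and $(U,W)$ satisfies $\sigma(U \o W) \subset W \o U$.
\item
There is a braided Hopf subalgebra~$B$ of dimension~$m$ such that
$$U = xB \qquad \qquad W = By \qquad \qquad Z = xBy$$
for all group-like elements $x \in U$ and~$y \in W$.
\item
We have $B = \sa(U)U = W\sa(W)$, as well as $\sigma(U \o B) \subset B \o U$ and $\sigma(B \o W) \subset W \o B$.
\end{enumerate}
\end{thm}
\begin{proof}
\begin{pflist}
\item
The algebra~$C^*$ is a matrix algebra of size~$m$. The transposes of $p_1$, $p_2$, and~$\mu_A$ identify $U^*$, $W^*$, and~$Z^*$ with commutative subalgebras of~$C^*$. By Equations~(\ref{Eq:Proj}) and~(\ref{Eq:Gal}), the maps
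$$(p_1 \o p_2) \circ \dd: C \ra U \o W \qquad \qquad (p_1 \o \mu_A) \circ \dd: C \ra U \o Z$$
are injective. Their transposes, the multiplication maps $U^* \o W^* \ra C^*$ and $U^* \o Z^* \ra C^*$, are therefore surjective. By Lemma~\ref{Square}, the spaces $U$, $W$, and~$Z$ have dimension~$m$. The first identity in~(\ref{Eq:Proj}) shows that $C \subset U \o W$, and equality follows by comparing dimensions. The second one then gives $\sigma(U \o W) \subset W \o U$.

\item
Since $U$ and~$W$ are nonzero and cocommutative, they contain group-like elements. Let $x \in U$ and $y \in W$ be any such elements. As they are invertible, the subspaces $xW$ and~$Uy$ of~$Z = UW$ have dimension~$m$, so that $xW = Z = Uy$. Now consider the subalgebra
$$B := \{b \in A \mid bW \subset W\}$$
which does not depend on $x$ and~$y$. From $UW = xW$ we get $x^{-1}U \subset B$, and from $By \subset W$ we get $\dim(B) \le m$. Hence $B = x^{-1}U = Wy^{-1}$.

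\item
The map $U \ra B,~u \mapsto x^{-1}u$ has the convolution inverse $u \mapsto \sa(u)x$ in~$\Hom_K(U,A)$. By Lemma~\ref{BraidSub}, we have $\sa(U)x \subset B$, and so
$$\sa(U)U = \sa(U)xB \subset B$$
The reverse inclusion holds because $x^{-1} \in \sa(U)$. The same argument, applied to the map $w \mapsto wy^{-1}$, shows that $B = W\sa(W)$.

\item
By the first step, $\sigma_{A,A \o A}$ maps $U \o W \o W$ to $W \o W \o U$. Since $B$ is the image of~$W \o W$ under the $H$-linear map $\mu_A \circ (\id \o \sa)$, naturality yields $\sigma(U \o B) \subset B \o U$. Likewise, $B$ is the image of~$U \o U$ under the colinear map $\mu_A \circ (\sa \o \id)$, which yields $\sigma(B \o W) \subset W \o B$.

\item
It remains to show that $B$ is a subcoalgebra. As $\sa$ is colinear, the preceding step implies that $\sigma(\sa(U) \o B) \subset B \o \sa(U)$. For $u,u' \in U$, Equation~(\ref{Eq:Anti}) therefore gives
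$$\da(\sa(u)u') = \sigma(\sa(u_\1) \o \sa(u_\2)u'_\1) \cdot u'_\2 \in B \o \sa(U)U = B \o B$$
These elements~$\sa(u)u'$ span~$B$, and so the proof is complete.
\qedhere
\end{pflist}
\end{proof}

\subsection{} \label{Div}
With the results of Section~\ref{Sec:Sub}, this description leads to two divisibility properties:
\begin{thm}
Suppose that $H$ is finite-dimensional, and let $m$ be the dimension of a simple $D$-comodule. Then $m$ divides~$\dim(H)$. If $A$ is finite-dimensional, then $m$ also divides~$\dim(A)$.
\end{thm}
\begin{proof}
\begin{pflist}
\item
Let $C = U \o W$ be the corresponding simple subcoalgebra. By Theorem~\ref{Simple}, $m$ is the dimension of a braided Hopf subalgebra. The second assertion therefore follows from Theorem~\ref{Free}.

\item
For the first assertion, let $H'$ be the Hopf algebra attached to the closed pair~$(U,W)$. By Lemma~\ref{Restr}, the coproduct and the counit of~$U$ are $H'$-colinear. Choose a group-like element~$x \in U$, and use the $H'$-coaction to define
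$$\varphi: U^* \ra H',~f \mapsto x^\1 f(x^\2)$$
Because $x$ is group-like, the colinearity of the coproduct and the counit shows that $\varphi$ is an algebra homomorphism. The coassociativity of the coaction shows that its image is a right coideal.

\item
We claim that $\varphi$ is injective. If $\varphi(f)=0$ and $U' := \ker(f)$, then $\sigma(x \o W) \subset W \o U'$. For $w \in W$, we therefore have
$$\dd(x \o w) = x \o \sigma(x \o w_\1) \o w_\2 \in (x \o W) \o (U' \o W)$$
So $x \o W$ is a nonzero right $C$-comodule whose coefficient coalgebra is contained in~$U' \o W$. Since $C$ is simple, this coefficient coalgebra is all of~$C$. Hence $U'=U$ and~$f=0$.

\item
We have now found a right coideal subalgebra of~$H'$ of dimension~$m$. So $m$ divides~$\dim(H')$ by Theorem~\ref{Skry}, and $\dim(H')$ divides~$\dim(H)$ by Theorem~\ref{Lagr}.
\qedhere
\end{pflist}
\end{proof}

In particular, $D$ is pointed whenever $A$ and~$H$ have relatively prime finite dimensions, even if $A$ is not cosemisimple.

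\subsection{} \label{Cosemi}
From here to Paragraph~\ref{Minimal}, we assume in addition that $A$ is cosemisimple, so that the set~$X$ of its group-like elements is a basis. Let $\lambda \in A^*$ be the linear form that takes the value~$1$ on~$\A$ and vanishes on all other group-like elements. It is an integral; i.e., we have $a_\1 \lambda(a_\2) = \lambda(a_\1) a_\2 = \lambda(a) \A$.
\begin{prop}
The following holds:
\begin{enumerate}
\item
$\lambda$ is $H$-linear and colinear.
\item
For $x,x' \in X$, we have $\lambda(\sa(x)x') = \delta_{x,x'}$.
\item
$D$ is cosemisimple.
\end{enumerate}
\end{prop}
\begin{proof}
\begin{pflist}
\item
As $\A$ is invariant and coinvariant, it suffices to show that $\lambda(h.x)$ and $g := x^\1 \lambda(x^\2)$ vanish for $x \in X \setminus \{\A\}$. The first claim follows from
$$\lambda(h.x) \, x = \sh(h_\1).\bigl((h_\2.x)_\1 \, \lambda((h_\2.x)_\2)\bigr) = \lambda(h.x) \A$$
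For the second, the colinearity of~$\da$ and the integral property give $x^\1 g \o x^\2 = g \o \A$. The endomorphism $h \o a \mapsto a^\1 h \o a^\2$ of~$H \o A$ is bijective and fixes~$g \o \A$. Hence $g \o x = g \o \A$, so that $g=0$.

\item
Put $z := \sa(x)x'$. If we apply $\lambda \o \id$ to Equation~(\ref{Eq:Anti}) for $a=x$ and $b=x'$ and use the $H$-linearity of~$\lambda$, we get $\lambda(z) \A = \lambda(z) z$. So $\lambda(z) = 0$ unless $z = \A$, which happens exactly if $x = x'$. This proves the second assertion.

\item
By the first assertion, the bilinear form $\omega(a,b) := \lambda(\sa(a)b)$ is $H$-linear and colinear. This implies that
$$\omega(a,h.b) = \omega(\sh^{-1}(h).a,b) \qquad \qquad
a^\1 \omega(a^\2,b) = \omega(a,b^\2) \, \sh^{-1}(b^\1)$$
By the second assertion, we have $\omega(a_\1,a_\2) = \ea(a)$ and
$$\kappa(a,b) := a_\1 \omega(a_\2,b) = \omega(a,b_\1) b_\2$$
Define $\Omega := (\omega \o \omega) \circ (\id \o \sigma^{-1} \o \id)$ on~$D \o D$. Then $\Omega \circ \dd$ is the counit of~$D$. Moreover, the maps $(\id_D \o \Omega) \circ (\dd \o \id_D)$ and $(\Omega \o \id_D) \circ (\id_D \o \dd)$ both send $a \o b \o a' \o b'$ to
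$$\kappa(a,a'{}^\2) \o \kappa(\sh^{-1}(a'{}^\1).b,b')$$
For the first map, this follows from the colinearity of~$\omega$ and the $H$-linearity of~$\da$; for the second map, it follows from the $H$-linearity of~$\omega$ and the colinearity of~$\da$. The existence of such a form~$\Omega$ means that $D$ is coseparable, and coseparable coalgebras are cosemisimple (cf.~\cite{Lar}).
\qedhere
\end{pflist}
\end{proof}

\subsection{} \label{Products}
The coalgebra~$D$ is thus the direct sum of its simple subcoalgebras~$U \o W$. Every subcoalgebra of~$A$ is spanned by a subset of~$X$. For $x,y \in X$, the tensor~$x \o y$ therefore lies in exactly one simple subcoalgebra. We denote the associated braided Hopf subalgebra by~$B_{x,y}$ and its dimension by~$m_{x,y}$, so that this subcoalgebra is $xB_{x,y} \o B_{x,y}y$.
\begin{prop}
For $x,y \in X$, the tensor $\sigma(x \o y) \in B_{x,y}y \o xB_{x,y}$ has rank~$m_{x,y}$, and the product~$xy$ involves exactly $m_{x,y}$ group-like elements. We have $m_{x,y}=1$ if and only if $\sigma(x \o y) = y \o x$.
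\end{prop}
\begin{proof}
Write $m := m_{x,y}$ and $W := B_{x,y}y$. The space~$x \o W$ is an $m$-dimensional right comodule over a simple coalgebra of dimension~$m^2$. It is therefore simple, and so generated by~$x \o y$. Since $\dd(x \o y) = x \o \sigma(x \o y) \o y$, the left tensor factors of~$\sigma(x \o y)$ span~$W$, which proves the first claim. By Equation~(\ref{Eq:Prod}), the tensor $\da(xy) = x \cdot \sigma(x \o y) \cdot y$ has the same rank, and this rank is the number of group-like elements that occur in~$xy$. Finally, if $m=1$, then $\sigma(x \o y)$ is a multiple of~$y \o x$, and applying $\ea \o \ea$ shows that the factor is~$1$. The converse is clear.
\end{proof}

If $A$ and~$H$ are finite-dimensional, Theorem~\ref{Div} shows that the number of group-like elements that occur in~$xy$ divides both $\dim(A)$ and~$\dim(H)$. Over abelian groups, such products were analyzed in \cite{SoTriv}, Thm.~3.3, and divisibility of~$\dim(A)$ was proved for the dimensions of cores in \cite{SoTriv}, Cor.~3.8.

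In characteristic zero, the first of these divisibilities holds even for infinite-dimensional~$H$, in contrast to Proposition~\ref{Counter}:
\begin{corollary}
If $K$ has characteristic zero and $A$ is finite-dimensional, then every braided Hopf subalgebra~$B$ is semisimple, and $A$ is a free left $B$-module. In particular, $m_{x,y}$ divides~$\dim(A)$ for all $x,y \in X$.
\end{corollary}
\begin{proof}
Suppose that $y$ occurs in~$xy$. Then $y$ lies in the subcoalgebra~$xB_{x,y}y$, so that $\A \in xB_{x,y}$. Hence $x \o y$ lies in the same simple subcoalgebra as the group-like element~$\A \o y$ of~$D$, which forces $x = \A$. Left multiplication by $b \in B$ therefore has the trace $\dim(A)\lambda(b)$ on~$A$ and the trace $\dim(B)\lambda(b)$ on~$B$. By Proposition~\ref{Cosemi} and Lemma~\ref{BraidSub}, the trace form of~$B$ is nondegenerate, so that $B$ is semisimple.

We conclude as in \cite{SoTriv}, Thm.~1.5. The character of the $B$-module~$A$ is $\dim(A)/\dim(B)$ times the regular character. This factor is the multiplicity of the trivial module, hence an integer, and so $A$ is free.
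\end{proof}

\subsection{} \label{Minimal}
For the smallest nontrivial simple subcoalgebras, the quasisymmetry can be determined completely. Although no group appears in our assumptions, it is given by a discrete Fourier transform:
\begin{thm}
Suppose that $A$ is not trivial, and choose $x,y \in X$ such that $m := m_{x,y}$ is minimal subject to~$m>1$.
\begin{enumerate}
\item
$P := X \cap B_{x,y}$ is an abelian group of order~$m$, and $\sigma$ restricts to the flip on the second tensor power of~$B_{x,y} = K[P]$.
\item
The characteristic of~$K$ does not divide~$m$.
\item
There is a nondegenerate symmetric bicharacter~$\beta$ of~$P$ such that
$$\sigma(x \o y) = \frac{1}{m} \sum_{a,b \in P} \beta(a,b) \; ay \o xb$$
\end{enumerate}
\end{thm}
\begin{proof}
\begin{pflist}
\item
Such a pair exists by Proposition~\ref{Products}. Put $B := B_{x,y}$, $U := xB$, and $W := By$. Let $u \in U$ and $b \in B$ be group-like. By Theorem~\ref{Simple}, the left tensor factors of~$\sigma(u \o b)$ lie in~$B$, and by Proposition~\ref{Products} they span~$B_{u,b}b$. If we had $m_{u,b}>1$, minimality would give $B_{u,b}b = B$. The simple subcoalgebra that contains~$u \o b$ would then contain the group-like element~$u \o \A$ of~$D$, which is impossible. So $m_{u,b} = 1$, and we have shown that
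$$\sigma(u \o b) = b \o u \qquad (u \in U,~b \in B)$$
In the same way, we get $\sigma(b \o w) = w \o b$ for $b \in B$ and $w \in W$.

\item
Since $B = \sa(U)U$, it follows by naturality that $\sigma$ is the flip on~$B \o B$. So $B$ is an ordinary Hopf algebra with basis~$P$, and $P$ is a group of order~$m$. Equation~(\ref{Eq:Prod}) shows that the elements~$ay$, for $a \in P$, are group-like. They form a basis of~$W$, so that we can write
$$\sigma(x \o y) = \sum_{a \in P} ay \o x e_a$$
with elements $e_a \in B$. As this tensor has rank~$m$, the elements~$e_a$ form a basis of~$B$.

\item
By the first step, we have $\sigma(xb \o y) = \sigma(x \o y) \cdot b$ for~$b \in B$. The naturality equation
$$(\da \o \id)(\sigma(x \o y)) = ((\id \o \sigma) \circ (\sigma \o \id))(x \o y \o y)$$
therefore takes the form
$$\sum_{a \in P} ay \o ay \o x e_a = \sum_{a,a' \in P} ay \o a'y \o x e_{a'} e_a$$
Hence the elements~$e_a$ are orthogonal idempotents. The group ring~$K[P]$ is thus commutative and semisimple, so that $P$ is abelian and, by Maschke's theorem, $m$ is not divisible by the characteristic of~$K$.

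\item
The primitive idempotents of~$K[P]$ correspond to the characters of~$P$. So we have $e_a = \frac{1}{m} \sum_{b \in P} \beta(a,b) \, b$, where $\beta(a,\cdot)$ runs through all characters of~$P$ as $a$ runs through~$P$. The tensor
$$\da(xy) = x \cdot \sigma(x \o y) \cdot y = \frac{1}{m} \sum_{a,b \in P} \beta(a,b) \; xay \o xby$$
is symmetric because $A$ is cocommutative. Hence $\beta(a,b) = \beta(b,a)$, and so $\beta$ is a nondegenerate bicharacter.
\qedhere
\end{pflist}
\end{proof}

Together with Theorem~\ref{Div}, this has a consequence that also applies if $A$ is infinite-dimensional:
\begin{corollary}
If $H$ is finite-dimensional and $A$ is not trivial, then $A$ contains, as a braided Hopf subalgebra, the group ring of a group whose order is a prime that divides~$\dim(H)$ and differs from the characteristic of~$K$.
\end{corollary}

This should be compared with \cite{SoTriv}, Prop.~3.9. The trivial subalgebra found there, over an abelian group, is in addition a submodule and a subcomodule, which we do not claim here.

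\subsection{} \label{TrivThm}
We return to an arbitrary base field~$K$ and prove the first result stated in the introduction:
\begin{thm}
Let $A$ be a finite-dimensional Yetter-Drinfel'd Hopf algebra over a finite-dimensional Hopf algebra~$H$. Suppose that $A$ is commutative and semisimple, or cocommutative and cosemisimple. If $\dim(A)$ and~$\dim(H)$ have no common prime divisor, except possibly the characteristic of~$K$, then $A$ is trivial.
\end{thm}
\begin{proof}
By Paragraph~\ref{Duals}, passing to the dual interchanges the two cases and preserves both dimensions as well as triviality. By the same paragraph, the assumptions remain valid over the algebraic closure of~$K$, and triviality can be checked there. We may therefore assume that $K$ is algebraically closed and that $A$ is cocommutative and cosemisimple.

If $A$ were not trivial, Theorem~\ref{Minimal} would provide a simple $D$-comodule whose dimension~$m$ is greater than~$1$ and not divisible by the characteristic of~$K$. By Theorem~\ref{Div}, $m$ would divide both $\dim(A)$ and~$\dim(H)$, contrary to our assumption.
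\end{proof}

Commutativity cannot be omitted from this theorem. Over the complex numbers, let $G := \mathbb{Z}_2 \times \mathbb{Z}_2$, and turn every $G$-graded vector space into a Yetter-Drinfel'd module by letting $(i,j)$ act in degree~$(k,l)$ as multiplication by~$(-1)^{il+jk}$. These modules form a symmetric monoidal category. Let $A_1$ and~$A_2$ be two copies of the group ring of~$\mathbb{Z}_3$. Grade them by the first and the second factor of~$G$, respectively, using the eigenspaces of the inversion automorphism. Both are Hopf algebras in this symmetric category, and hence so is their tensor product. It has dimension~$9$, and it is semisimple and cosemisimple by Maschke's theorem. But it is not trivial, because $\sigma(a \o b) = -b \o a$ for odd elements $a \in A_1$ and~$b \in A_2$. This example is closely related to the twisted group ring of~$S_3 \times S_3$ studied by C.~Galindo and S.~Natale (cf.~\cite{GN}).

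\begin{thebibliography}{99}

\bibitem{BB} T.~Banica, J.~Bichon: Hopf images and inner faithful representations, Glasg. Math. J. 52 (2010), 677--703

\bibitem{FRT} L.~D.~Faddeev, N.~Yu.~Reshetikhin, L.~A.~Takhtajan: Quantization of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990), 193--225

\bibitem{GN} C.~Galindo, S.~Natale: Simple Hopf algebras and deformations of finite groups, Math. Res. Lett. 14 (2007), 943--954

\bibitem{Grana} M.~Gra\~{n}a: A freeness theorem for Nichols algebras, J. Algebra 231 (2000), 235--257

\bibitem{Gur} D.~I.~Gurevich: Algebraic aspects of the quantum Yang-Baxter equation, Leningrad Math. J. 2 (1991), 801--828

\bibitem{KS} Y.~Kashina, Y.~Sommerh\"auser: On cores in Yetter-Drinfel'd Hopf algebras, arXiv:1908.07620

\bibitem{KT} H.~F.~Kreimer, M.~Takeuchi: Hopf algebras and Galois extensions of an algebra, Indiana Univ. Math. J. 30 (1981), 675--692

\bibitem{Lar} R.~G.~Larson: Coseparable Hopf algebras, J. Pure Appl. Algebra 3 (1973), 261--267

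\bibitem{M} S.~Montgomery: Hopf algebras and their actions on rings, CBMS Reg. Conf. Ser. Math., Vol.~82, Amer. Math. Soc., Providence, 1993

\bibitem{NZ} W.~D.~Nichols, M.~B.~Zoeller: A Hopf algebra freeness theorem, Amer. J. Math. 111 (1989), 381--385

\bibitem{Rad} D.~E.~Radford: The structure of Hopf algebras with a projection, J. Algebra 92 (1985), 322--347

\bibitem{Scharf} B.~Scharfschwerdt: The Nichols Zoeller theorem for Hopf algebras in the category of Yetter Drinfeld modules, Comm. Algebra 29 (2001), 2481--2487

\bibitem{Schau} P.~Schauenburg: On the braiding on a Hopf algebra in a braided category, New York J. Math. 4 (1998), 259--263

\bibitem{Skry} S.~Skryabin: Projectivity and freeness over comodule algebras, Trans. Amer. Math. Soc. 359 (2007), 2597--2623

\bibitem{SoYp} Y.~Sommerh\"auser: Yetter-Drinfel'd Hopf algebras over groups of prime order, Lecture Notes in Math., Vol.~1789, Springer, Berlin, 2002

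\bibitem{SoRib} Y.~Sommerh\"auser: Ribbon transformations, integrals, and triangular decompositions, J. Algebra 282 (2004), 423--489

\bibitem{SoTriv} Y.~Sommerh\"auser: Triviality theorems for Yetter-Drinfel'd Hopf algebras, arXiv:1503.09181

\bibitem{Tak} M.~Takeuchi: Survey of braided Hopf algebras, in: New trends in Hopf algebra theory, Contemp. Math., Vol.~267, Amer. Math. Soc., Providence, 2000, 301--323

\end{thebibliography}

\end{document}
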